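\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbf N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D_+}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dv}{\operatorname{div}_k}
\newcommand{\wL}{\widetilde L}
\newcommand{\wK}{\widetilde K}

\begin{document}
\title[Sharp $L^p$ estimates for Dunkl--Schr\"odinger operators]{Sharp $L^p$ estimates for Dunkl--Schr\"odinger operators without reflection invariance}
\author{Claude}
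\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta_k+V$ be a Dunkl--Schr\"odinger operator on $\R^N$, $N\geq1$, whose potential satisfies a reverse H\"older inequality with any exponent $q>1$. Assuming no symmetry of $V$, we prove $L^p(dw)$ bounds for $VL^{-1}$, $\nabla_k^2L^{-1}$, $V^\theta L^{-\theta}$ and the Riesz transform $\nabla_kL^{-1/2}$. The operator $V^{1/2}\nabla_kL^{-1}$ can be unbounded even for a polynomial potential, and we give a necessary and sufficient condition for its boundedness. For these five operators the ranges of $p$ are optimal, endpoints included, for every root system, multiplicity and $q$. The first-order ranges depend on the arrangement of reflecting hyperplanes, and not only on the homogeneous dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a root system $R\subset\R^N$, normalized by $|\alpha|^2=2$. Let $G$ be the group generated by its reflections $\sigma_\alpha$, and let $k\geq0$ be a $G$-invariant function on $R$. Put
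\[
 dw(x)=\prod_{\alpha\in R}|\langle x,\alpha\rangle|^{k(\alpha)}\,dx,
 \qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(dw)$ and $v_B$ for the $dw$-average of $v$ over a Euclidean ball $B$. This paper concerns the operator
\[
 L=-\Delta_k+V,
\]
where $\Delta_k$ is the Dunkl Laplacian and $V\in\RH^q(dw)$. By this we mean that $V$ is nonnegative, locally integrable, not almost everywhere zero, and
\begin{equation}\label{eq:RH}
 \bigl((V^q)_B\bigr)^{1/q}\leq C_{\RH}V_B\qquad\text{for all balls }B.
\end{equation}
The Dunkl gradient and Hessian are denoted by $\nabla_k=(T_j)$ and $\nabla_k^2=(T_iT_j)$, and the ordinary gradient by $\nabla$.

For $k=0$, the $L^p$ theory is due to Shen \cite{Shen} when $N\geq3$ and $q\geq N/2$. Auscher and Ben Ali \cite{AB} extended the bounds for $VL^{-1}$ and the Riesz transforms to all $N$ and all $q>1$; see \cite{BB} for manifolds. In the Dunkl setting, Amri and Hammi \cite{AH2} proved that $\nabla_kL^{-1/2}$ is of weak type $(1,1)$ and bounded for $1<p\leq2$, with no reverse H\"older condition; see also \cite{Muk}. For $q>\max(1,\bN/2)$, the Fefferman--Phong inequality and the Hardy and Lipschitz spaces of $L$ were studied in \cite{H1,H2,H3}.

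The closest earlier work is that of Hejna-\L y\.zwa and Mukherjee \cite{HM}. They obtained Shen's estimates, with $\bN$ in place of $N$, under the hypotheses
\[
 N>2,\qquad q>\bN/2,\qquad V\in L^2_{\rm loc}(dw),\qquad V\text{ is $G$-invariant}.
\]
We remove the first three hypotheses from all the main estimates of \cite{HM}. We remove the fourth from all of them but one, and for that one we find the exact condition that replaces it. From now on we assume only that
\[
 N\geq1,\qquad 1<q<\infty,\qquad V\in\RH^q(dw).
\]

The first-order ranges are described by a set of codimensions. A \emph{flat} is an intersection $X$ of hyperplanes $\alpha^\perp$, $\alpha\in R$, the space $\R^N$ included. Put
\begin{equation}\label{eq:Sigma}
 k_X=\sum_{\alpha\in R,\ \alpha\perp X}k(\alpha),\qquad
 \Sigma=\bigcup_{X}\,[\codim X+k_X,\ N+k_X].
\end{equation}
Then $[0,N]\subset\Sigma$ and $\max\Sigma=\bN$. If $2q\in\Sigma$, let
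\[
 I_1=(1,2q],\qquad I_2=(1,q].
\]
Otherwise let $(\kappa_-,\kappa_+)$ be the component of $(0,\infty)\setminus\Sigma$ containing $2q$, and let
\begin{align*}
 I_1&=\Bigl\{p:\ 1<p<\kappa_+,\ \ \frac1p\geq\frac1q-\frac1{\kappa_-}\Bigr\},\\
 I_2&=\Bigl\{p:\ 1<p<\frac{\kappa_+}2,\ \ p\leq2q,\ \ \frac1p\geq\frac3{2q}-\frac1{\kappa_-}\Bigr\}.
\end{align*}
Always $(1,2q]\subset I_1$ and $(1,q]\subset I_2$. We prove the following.

\begin{enumerate}
\item \textbf{The potential term and second derivatives.} By Theorem~\ref{thm:V},
\[
 \|VL^{-1}f\|_p\leq C\|f\|_p\quad(1\leq p\leq q),\qquad
 \|\nabla_k^2L^{-1}f\|_p\leq C\|f\|_p\quad(1<p\leq q).
\]

\item \textbf{Riesz transforms.} By Theorem~\ref{thm:Riesz},
\[
 \|\nabla_kL^{-1/2}f\|_p\leq C\|f\|_p\qquad(p\in I_1).
\]

\item \textbf{Gradients with a potential factor.} Let $p\in I_2$. By Theorem~\ref{thm:grad}, $V^{1/2}\nabla L^{-1}$ is bounded on $L^p(dw)$. The operator $V^{1/2}\nabla_kL^{-1}$ is bounded on $L^p(dw)$ if and only if
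\begin{equation}\label{eq:S}\tag{S}
 r^2V_B\leq1\quad\Longrightarrow\quad
 r^2V_{\sigma_\alpha B}\leq C\Bigl(1+\frac{|z-\sigma_\alpha z|}{r}\Bigr)^2
\end{equation}
for all balls $B=B(z,r)$ and all roots with $k(\alpha)>0$. This condition holds for invariant potentials. When $N\geq2$ and $k\not\equiv0$, it fails for $V(x)=\langle x,\xi\rangle^4$ with generic $\xi$.

\item \textbf{Fractional powers and mixed operators.} By Theorem~\ref{thm:frac},
\[
 \|V^\theta L^{-\theta}f\|_p\leq C\|f\|_p\qquad(0<\theta<1,\ 1<p\leq q/\theta).
\]
Corollary~\ref{cor:mixed} gives the resulting bounds for $L^{-1/2}\dv$, $\nabla_kL^{-1}\dv$ and $V^{1/2}L^{-1}\dv$.

\item \textbf{Optimality.} Fix $R$, $k$, $q$, and take $V^\theta L^{-\theta}$ or any operator in (1)--(3). By Theorem~\ref{thm:sharp}, for every $p\in(1,\infty)$ outside the stated range this operator is unbounded for some $G$-invariant $V\in\RH^q(dw)$.
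\end{enumerate}

If $q>\bN/2$, then $\kappa_-=\bN$ and $\kappa_+=\infty$, so $I_1$ and $I_2$ are the ranges of \cite{HM} together with their finite right endpoints. For $q<\bN/2$, the Euclidean theory suggests the range $(1,2q]$ for the Riesz transform. This is optimal only when $2q\in\Sigma$. For instance, if $N=1$, then $\Sigma=[0,1]\cup\{\bN\}$ and $I_1=(1,\bN)$ for every $q\in(1,\bN/2)$.

The difficulty with a non-invariant potential is that a solution near $x$ depends on its values near $\sigma_\alpha x$, where $V$ may be much smaller. Invariance is used in \cite{HM} to obtain rapid decay of the Green kernel, while \cite{AB} relies on a mean value inequality on a single ball. We use neither. Instead we compare a Green potential with the square of a Lipschitz function (Lemma~\ref{lem:comparison}). This works because the Dunkl heat kernel has a second moment of order $t$ with respect to the Euclidean distance. When $2q$ lies in a gap of $\Sigma$, we add to $V$ a Hardy potential which is singular on the flats of large codimension. The sum has a critical radius even if $q<\bN/2$.

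We take from \cite{AB} the plan of combining an $L^1$ estimate, a local reverse H\"older inequality and analytic interpolation. The level-set argument in Section~\ref{sec:potential} is of the kind introduced in \cite{CP}. The critical radius is a variant of Shen's, and we split time integrals in the manner of Hedberg \cite{Hed}. From Dunkl analysis we need R\"osler's formula, the heat kernel bounds of \cite{ADzH,DzH}, and the boundedness of the free Riesz transforms \cite{AS}. Second moments of the heat kernel are also used in \cite{H3}, for Hardy space estimates.

\section{Preliminaries}

Unless stated otherwise, constants depend only on $N$, $R$, $k$, the exponents, $C_{\RH}$, and the constant in \eqref{eq:S} where it is assumed. A sum of functions satisfying \eqref{eq:RH} with a common constant satisfies it with the same constant. In particular, our constants do not change when $V$ is replaced by $V+\varepsilon$. We denote by $\D$ the set of nonnegative functions in $L^1(dw)\cap L^\infty$. By linearity and density it suffices to prove the operator bounds on $\D$.

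\subsection{Volume estimates and Dunkl operators}
We have
\begin{equation}\label{eq:vol}
 w(B(x,r))\simeq r^N\prod_{\alpha\in R}(|\langle x,\alpha\rangle|+r)^{k(\alpha)},
\end{equation}
so $w(B(x,r))\leq C(r/s)^{\bN}w(B(x,s))$ for $s\leq r$. Let $M$ be the uncentred maximal operator for $dw$ and Euclidean balls, and put
\[
 \M v=M\Bigl(\sum_{\sigma\in G}|v\circ\sigma|\Bigr).
\]
The function $\M v$ is $G$-invariant. The operator $\M$ is of weak type $(1,1)$ and bounded on $L^p(dw)$ for $p>1$.

The Dunkl operators and the Dunkl Laplacian $\Delta_k=\sum_jT_j^2$, $T_j=T_{e_j}$, are given by
\begin{align}
 T_\xi v(x)&=\partial_\xi v(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,\xi\rangle\frac{v(x)-v(\sigma_\alpha x)}{\langle\alpha,x\rangle},\label{eq:T}\\
 \Delta_kv(x)&=\Delta v(x)+\sum_{\alpha\in R}k(\alpha)\Bigl(\frac{\partial_\alpha v(x)}{\langle\alpha,x\rangle}-\frac{v(x)-v(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}\Bigr).\notag
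\end{align}
We write $A=-\Delta_k$. If $\varphi\in C_c^\infty$, then $A\varphi$ is supported in the orbit of $\operatorname{supp}\varphi$, and Taylor's formula gives $\|A\varphi\|_\infty\leq C\|\nabla^2\varphi\|_\infty$. The operators $R_j=T_jA^{-1/2}$ are bounded on $L^p(dw)$ for $1<p<\infty$ \cite{AS}.

\subsection{The heat semigroup}
The semigroup $H_t=e^{-tA}$ has a positive symmetric kernel $h_t$, and $H_t1=1$. By \cite[Section~4]{ADzH} and \cite[Theorem~3.1]{DzH},
\begin{equation}\label{eq:heat}
 \frac{c\,e^{-C|x-y|^2/t}}{w(B(x,\sqrt t))}\leq h_t(x,y)\leq
 C\Bigl(1+\frac{|x-y|}{\sqrt t}\Bigr)^{-2}\sum_{\sigma\in G}\frac{e^{-c|\sigma x-y|^2/t}}{w(B(x,\sqrt t))}.
\end{equation}
In particular,
\begin{equation}\label{eq:moment}
 \int h_t(x,y)|x-y|^2\,dw(y)\leq Ct.
\end{equation}
We also need an inequality of Harnack type. For related results see \cite{GR} (harmonic functions) and \cite{LQ} (the heat equation for $G=\mathbb Z_2^N$).

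\begin{lemma}\label{lem:harnack}
If $|x-x'|\leq\sqrt t$ and $3t/2\leq t'\leq3t$, then
\[
 h_t(x,y)+\sqrt t\,|\nabla_xh_t(x,y)|\leq Ch_{t'}(x',y).
\]
\end{lemma}

\begin{proof}
By R\"osler's theorems \cite{R1,R2}, there are probability measures $\mu_y$ supported in $\{|\eta|\leq|y|\}$ such that
\[
 h_t(x,y)=c\,t^{-\bN/2}\int\exp\Bigl(-\frac{|x-\eta|^2+|y|^2-|\eta|^2}{4t}\Bigr)d\mu_y(\eta).
\]
Put $\zeta=|x-\eta|/\sqrt t$. Then $|x'-\eta|\leq(\zeta+1)\sqrt t$ and $(1+\zeta)e^{-\zeta^2/4}\leq Ce^{-(\zeta+1)^2/6}$. Since $|y|^2-|\eta|^2\geq0$, the inequality holds for the integrands.
\end{proof}

For $v\geq0$, \eqref{eq:heat} and Lemma~\ref{lem:harnack} give
\begin{align}
 H_tv(x)&\leq C\inf_{B(x,\sqrt t)}\M v,\label{eq:Hmax}\\
 v_B&\leq CH_tv(x)\qquad\bigl(x\in B=B(z,r),\ r^2/2\leq t\leq r^2\bigr),\label{eq:Hlow}\\
 H_tv(x)&\leq C\int h_{2t}(x,y)\,v_{B(y,\sqrt t)}\,dw(y).\label{eq:Hav}
\end{align}
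For the last one, average $h_t(x,y')\leq Ch_{2t}(x,y)$ over $y\in B(y',\sqrt t)$ and use Fubini's theorem.

\subsection{The Dunkl--Schr\"odinger operator}
As in \cite{AH1}, $L$ is the injective self-adjoint operator of the closed form
\[
 \mathbf Q(u,u)=\|\nabla_ku\|_2^2+\|V^{1/2}u\|_2^2,
\]
taken on its maximal domain in $L^2(dw)$. Put $K_t=e^{-tL}$. If bounded potentials $V_n\geq0$ increase to $V$, then $e^{-t(A+V_n)}f$ decreases to $K_tf$ for $f\in\D$. This follows from the Trotter formula and monotone convergence of forms. Hence $K_t$ has a kernel lying between $0$ and $h_t$. The same approximation gives, in $L^1(dw)$,
\begin{equation}\label{eq:cutoff}
 \varphi-K_t\varphi=\int_0^tK_s(A\varphi+V\varphi)\,ds\qquad(\varphi\in C_c^\infty).
\end{equation}
For $f\geq0$ and $0<\theta\leq1$ we set
\begin{equation}\label{eq:neg}
 L^{-\theta}f=\frac1{\Gamma(\theta)}\int_0^\infty t^{\theta-1}K_tf\,dt.
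\end{equation}
This is the increasing limit of $(L+\varepsilon)^{-\theta}f$ as $\varepsilon\downarrow0$. The Riesz transform $\nabla_kL^{-1/2}$ is a contraction on $L^2(dw)$, and it is the strong limit of $\nabla_k(L+\varepsilon)^{-1/2}$.

\section{Reverse H\"older weights}

The first lemma is standard for a doubling measure whose ball volumes are continuous in the radius; see \cite{CF} and \cite[Chapter~I]{ST}.

\begin{lemma}\label{lem:RH}
If $V\in\RH^q(dw)$, then $V\,dw$ is doubling, $V\in\RH^{q_1}(dw)$ for some $q_1>q$, and there is $\vartheta>0$ such that
\begin{equation}\label{eq:Ainf}
 w(\{x\in B:V(x)<\eta V_B\})\leq C\eta^\vartheta w(B)
\end{equation}
for all balls $B$ and all $\eta>0$.
\end{lemma}

\begin{lemma}\label{lem:star}
Let $1<p<\infty$, $\omega\in\RH^p(dw)$ and $v\in L^p(dw)$. There is a function $v^*$ with $\|v^*\|_p\leq C\|v\|_p$ such that, for almost every $x$ and every ball $B\ni x$,
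\[
 \inf_B\M v\leq\min\{1,\omega_B/\omega(x)\}\,v^*(x).
\]
\end{lemma}

\begin{proof}
Let $M_\mu$ be the maximal operator of the doubling measure $d\mu=\omega\,dw$. Put
\[
 v^*=M(\M v)+\omega M_\mu(\M v/\omega).
\]
The pointwise bound then holds even for $(\M v)_B$. The $A_p(\mu)$ quantity of the weight $\omega^{p-1}$ on $B$ equals $(\omega^p)_B/(\omega_B)^p$, which is bounded. By Muckenhoupt's theorem for doubling measures \cite{Cal}, $M_\mu$ is bounded on $L^p(\omega^{p-1}d\mu)=L^p(\omega^pdw)$. This gives the norm estimate.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $E\neq\emptyset$ be closed and $e=\dist(\cdot,E)$. Suppose that
\begin{equation}\label{eq:codim}
 w(\{e<s\}\cap B(x,r))\leq C(s/r)^\kappa w(B(x,r))\qquad(x\in\R^N,\ 0<s\leq r).
\end{equation}
Then, for $0<\gamma<\kappa$ and uniformly in $\varepsilon\geq0$,
\[
 \bigl((\varepsilon+e)^{-\gamma}\bigr)_{B(x,r)}\simeq(\varepsilon+r+e(x))^{-\gamma}.
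\]
Consequently $(\varepsilon+e)^{-\gamma}\in\RH^p(dw)$, uniformly in $\varepsilon$, whenever $\gamma p<\kappa$.
\end{lemma}

\begin{proof}
The lower bound holds pointwise on the ball. So does the upper bound if $2r\leq\varepsilon+e(x)$. Otherwise, summing \eqref{eq:codim} over dyadic $s$ gives $(e^{-\gamma})_{B(x,r)}\leq Cr^{-\gamma}$.
\end{proof}

\section{Local estimates for Green potentials}

Throughout this section
\[
 f\in\D,\qquad u=L^{-1}f,\qquad F=Vu.
\]

\subsection{A mean-value identity}

\begin{lemma}\label{lem:mean}
We have $\|F\|_1\leq\|f\|_1$. There is a $G$-invariant set $Y$ of full measure on which $u(x)\leq C_{f,V}(1+|x|)^2$ and
\begin{equation}\label{eq:D}
 u(x)+\int_0^tH_sF(x)\,ds=H_tu(x)+\int_0^tH_sf(x)\,ds\qquad(t>0).
\end{equation}
Moreover, if $B=B(z,r)$, $y\in\R^N$ and $t\geq(r+|y-z|)^2$, then
\begin{equation}\label{eq:growth}
 H_tu(y)\leq C\bigl(V_B^{-1}+t\bigr)\inf_B\M F.
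\end{equation}
\end{lemma}

\begin{proof}
We first show that \eqref{eq:D} implies \eqref{eq:growth}. For $x\in B\cap Y$, Lemma~\ref{lem:harnack} and \eqref{eq:D} give
\[
 H_tu(y)\leq CH_{2t}u(x)\leq Cu(x)+C\int_0^{2t}H_sF(x)\,ds.
\]
By \eqref{eq:Ainf}, $V\geq cV_B$ on a subset of $B$ of measure at least $w(B)/2$. On that subset $u\leq CF/V_B$. Average over it, and note that by \eqref{eq:Hlow} and \eqref{eq:Hmax}
\[
 (H_sF)_B\leq CH_{s+r^2}F(x')\leq C\M F(x')\qquad(x'\in B).
\]
This proves \eqref{eq:growth}.

Since $V\,dw$ is doubling, its mass on balls grows polynomially. By \eqref{eq:heat}, the function $\int_0^tH_s\bigl((1+V)(1+|\cdot|)^2\bigr)ds$ is therefore locally integrable. This justifies the two uses of dominated convergence below.

Suppose that $V\geq\varepsilon>0$. For large $n$ put $V_n=\min(V,n)$ and $u_n=(A+V_n)^{-1}f$. The functions $u_n$ are bounded in $L^1\cap L^\infty$ and decrease to $u$. Since $Au_n=f-V_nu_n$, identity \eqref{eq:D} holds almost everywhere for the pair $u_n,V_nu_n$. Integrating it gives $\|V_nu_n\|_1=\|f\|_1$. In the limit we obtain $\|F\|_1\leq\|f\|_1$ and \eqref{eq:D}, first for rational $t$ and then for all $t$ by continuity.

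For general $V$, apply this to $u_\varepsilon=(L+\varepsilon)^{-1}f$. Use \eqref{eq:D} and \eqref{eq:growth} with $B=B(0,1)$ and $t=(1+|y|)^2$, together with the weak type of $\M$. We get $u_\varepsilon(y)\leq C_{f,V}(1+|y|)^2$ almost everywhere, uniformly in $\varepsilon$. Now let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Comparison with squares of Lipschitz functions}

\begin{lemma}\label{lem:comparison}
There is $\Lambda\geq1$, depending only on $N,R,k,q,C_{\RH}$, with the following property. Let $S_0\geq\|f\|_\infty$ and let $\varrho\geq0$ be $1$-Lipschitz. Suppose that for all $x\in Y$ and $r>\varrho(x)$,
\[
 u(x)\leq S_0r^2\qquad\text{or}\qquad r^2V_{B(x,r)}\geq\Lambda.
\]
Then $u\leq S_0\varrho^2$ on $Y$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ the function $\varrho_\varepsilon(x)=\max\{\varrho(x)+\varepsilon,\varepsilon(1+|x|)\}$ is $1$-Lipschitz. By Lemma~\ref{lem:mean}, $S=\sup_Yu/\varrho_\varepsilon^2$ is finite. It suffices to show that $S\leq S_0$.

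Suppose not. Choose $x\in Y$ with $u(x)>\max(S_0,S/2)r^2$, where $r=\varrho_\varepsilon(x)$, and put $B=B(x,r)$. By hypothesis $r^2V_B\geq\Lambda$. Also
\begin{equation}\label{eq:quad}
 u(y)\leq S(r+|x-y|)^2\qquad(y\in Y).
\end{equation}
From \eqref{eq:Hlow}, \eqref{eq:D}, \eqref{eq:quad} and \eqref{eq:moment} we get
\[
 r^2F_B\leq C\int_0^{r^2}H_sF(x)\,ds\leq C\bigl(H_{r^2}u(x)+Sr^2\bigr)\leq CSr^2.
\]
On $B$ we use $u\leq4Sr^2$ where $V<\eta V_B$, and $u\leq F/(\eta V_B)$ elsewhere. By \eqref{eq:Ainf},
\[
 u_B\leq C\bigl(\eta^\vartheta+(\eta\Lambda)^{-1}\bigr)Sr^2.
\]
Outside $B$ we have $u(y)\leq4S|x-y|^2$. Apply \eqref{eq:D} with $t=\tau r^2$, $0<\tau<1$. Using \eqref{eq:heat} on $B$ and \eqref{eq:moment} outside $B$, we obtain
\[
 u(x)\leq C\tau^{-\bN/2}u_B+C\tau Sr^2
 \leq C\Bigl(\tau+\tau^{-\bN/2}\bigl(\eta^\vartheta+(\eta\Lambda)^{-1}\bigr)\Bigr)Sr^2.
\]
Choose $\tau$, then $\eta$, then $\Lambda$, so that the right-hand side is at most $Sr^2/2$. This contradicts the choice of $x$.
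\end{proof}

\begin{proposition}\label{prop:local}
If $\|f\|_\infty\leq\lambda$ and $B$ is a ball with $\inf_B\M F\leq\lambda$, then $(F^q)_B\leq C\lambda^q$.
\end{proposition}

\begin{proof}
Let $B=B(z,r_0)$. By \eqref{eq:D} and \eqref{eq:growth},
\begin{equation}\label{eq:first}
 u(y)\leq C\lambda\bigl(V_B^{-1}+(r_0+|y-z|)^2\bigr)\qquad(y\in Y).
\end{equation}
If $r_0^2V_B\leq1$, then $u\leq C\lambda/V_B$ on $B\cap Y$, and \eqref{eq:RH} finishes the proof.

Assume $r_0^2V_B>1$. Let $\mathcal B$ be the family of balls $B'$ that meet $B$, have radius $s\leq r_0$, and satisfy $s^2V_{B'}<\Lambda$. The function
\[
 \varrho(x)=\max\Bigl\{\dist(x,B),\ \sup_{B'\in\mathcal B}\dist(x,\R^N\setminus B')\Bigr\}
\]
is $1$-Lipschitz. Let $x\in Y$ and $r>\varrho(x)$. If $r>r_0$, then $|x-z|\leq2r$, and \eqref{eq:first} gives $u(x)\leq C\lambda r^2$. If $r\leq r_0$, then $B(x,r)$ meets $B$ but does not belong to $\mathcal B$, so $r^2V_{B(x,r)}\geq\Lambda$. Lemma~\ref{lem:comparison} yields $u\leq C\lambda\varrho^2$ on $Y$.

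By Vitali's lemma there are disjoint balls $B_i\in\mathcal B$, of radii $r_i$, such that each member of $\mathcal B$ lies in some $5B_i$ and has radius at most $2r_i$. Hence $\varrho\leq\sup_i2r_i\mathbf1_{5B_i}$ on $B$. By \eqref{eq:RH} and doubling,
\[
 \int_B(V\varrho^2)^q\,dw\leq C\sum_i(r_i^2V_{B_i})^qw(B_i)\leq C\Lambda^qw(3B).\qedhere
\]
\end{proof}

\subsection{Pointwise gradient estimates}
Put
\[
 g=\M(f+F),\qquad
 \Psi_t(x)=t^{-1/2}H_tu(x)+\int_0^ts^{-1/2}H_s(f+F)(x)\,ds.
\]
The function $\Psi_t$ is locally integrable. By Lemma~\ref{lem:harnack}, we may therefore differentiate \eqref{eq:D} under the integral signs. Thus $u$ has a weak gradient off the reflecting hyperplanes, and $\nabla_ku$ is given almost everywhere by \eqref{eq:T}.

\begin{lemma}\label{lem:grad}
Let $\alpha\in R$, $y=\sigma_\alpha x$ and $d=|x-y|$. For almost every $x$ and all $t>0$,
\begin{gather}
 t^{-1/2}u(x)+|\nabla u(x)|\leq C\Psi_t(x),\label{eq:G1}\\
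 \frac{|u(x)-u(y)|}d\leq C\Psi_t(x)+\int_0^{d^2}s^{-1/2}H_s(f+F)(y)\,ds\qquad\text{if }2d^2\leq t,\label{eq:G2}\\
 V(x)^{1/2}\Bigl(|\nabla u(x)|+\frac{(u(x)-u(y))_+}d\Bigr)\leq Cg(x).\label{eq:G3}
\end{gather}
If $2d^2V(x)\leq1$, then \eqref{eq:G3} holds with $|u(x)-u(y)|$ in place of the positive part.
\end{lemma}

\begin{proof}
Use \eqref{eq:D} at time $t/2$. Then \eqref{eq:G1} follows from Lemma~\ref{lem:harnack}, first for rational $t$ and then for all $t$. For $v\geq0$ and $s\geq d^2$, the same lemma gives
\[
 |H_sv(x)-H_sv(y)|\leq Cds^{-1/2}H_{2s}v(x).
\]
For $s<d^2$ we estimate the two terms separately and use $1\leq ds^{-1/2}$. This proves \eqref{eq:G2}.

By \eqref{eq:D} and \eqref{eq:Hmax}, $\Psi_t(x)\leq t^{-1/2}u(x)+Ct^{1/2}g(x)$. The integral in \eqref{eq:G2} is at most $Cdg(y)=Cdg(x)$. Taking $t=1/V(x)$ and using $F\leq g$, we obtain the bound for $\nabla u$ and the last assertion. If $2d^2V(x)>1$, then $V(x)^{1/2}u(x)/d\leq\sqrt2F(x)$, which completes \eqref{eq:G3}.
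\end{proof}

\section{Potential estimates and fractional powers}\label{sec:potential}

\subsection{The potential term and second-order derivatives}

\begin{theorem}\label{thm:V}
Let $q>1$ and $V\in\RH^q(dw)$. Then $VL^{-1}$ is bounded on $L^p(dw)$ for $1\leq p\leq q$, and $\nabla_k^2L^{-1}$ is bounded on $L^p(dw)$ for $1<p\leq q$.
\end{theorem}

\begin{proof}
The case $p=1$ is in Lemma~\ref{lem:mean}. By Lemma~\ref{lem:RH} we may assume $1<p<q$. Let $f\in\D$, $F=VL^{-1}f$ and $\lambda>0$. Put
\[
 F_1=VL^{-1}(f\mathbf1_{\{f>\lambda\}}),\qquad F_2=VL^{-1}(f\mathbf1_{\{f\leq\lambda\}}),\qquad
 \Phi(\lambda)=\int_{\{F>\lambda\}}F\,dw.
\]
The open set $\Omega=\{\M F>\lambda\}$ satisfies $\lambda w(\Omega)\leq C\Phi(c\lambda)$ with $c=1/(2|G|)$. Apply Vitali's lemma to the balls $B(x,\dist(x,\R^N\setminus\Omega))$, $x\in\Omega$. We obtain disjoint balls $B_i\subset\Omega$ such that the $5B_i$ cover $\Omega$ and each of them meets its complement. Since $0\leq F_2\leq F$, Proposition~\ref{prop:local} applies to $F_2$ on each $5B_i$. Hence
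\[
 \int_\Omega F_2^q\,dw\leq C\lambda^qw(\Omega)\leq C\lambda^{q-1}\Phi(c\lambda).
\]

Let $K\geq1$. Up to a null set, $\{F>2K\lambda\}\subset\Omega$. On this set either $F\leq2F_1$, or $F\leq2F_2$ and $F_2>K\lambda$. The $L^1$ estimate for $F_1$ therefore gives
\[
 \Phi(2K\lambda)\leq2\int_{\{f>\lambda\}}f\,dw+CK^{1-q}\Phi(c\lambda).
\]
The quantity $J(T)=\int_0^T\lambda^{p-2}\Phi(\lambda)\,d\lambda$ is finite, because $\Phi\leq\|f\|_1$. Multiplying by $\lambda^{p-2}$ and integrating, we get
\[
 (2K)^{1-p}J(2KT)\leq C\|f\|_p^p+CK^{1-q}J(2KT).
\]
Since $p<q$, the last term is absorbed for large $K$. Letting $T\to\infty$ gives $\|F\|_p\leq C\|f\|_p$.

If $V\geq\varepsilon$, then $u=L^{-1}f\in L^2(dw)$, and differentiating \eqref{eq:D} in $t$ gives
\begin{equation}\label{eq:Au}
 AH_tu=H_t(f-F).
\end{equation}
Thus $T_iT_jH_tu=R_iR_jH_t(f-F)$ has $L^p$ norm at most $C\|f\|_p$, and we let $t\to0$. For general $V$, the functions $(L+\varepsilon)^{-1}f$ converge to $L^{-1}f$ in $L^1_{\rm loc}(dw)$, so the bound passes to the distributional limit.
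\end{proof}

\subsection{Analytic interpolation}
Assume that $V\geq\varepsilon>0$. Let $P$ be $A$, multiplication by $V$, or another Dunkl--Schr\"odinger operator. Denote by $\mathcal A(P,L)$ the set of points $(b,1/p)\in[0,1]\times(0,1)$ such that
\[
 \sup_{\eta>0}\|e^{-\eta P}P^bL^{-b}f\|_p\leq C\|f\|_p\qquad(f\in\D).
\]

\begin{lemma}\label{lem:convex}
The set $\mathcal A(P,L)$ is convex and contains $\{0\}\times(0,1)$. The constant at a point of a segment depends only on the exponents and on the constants at the endpoints.
\end{lemma}

\begin{proof}
Both operators are injective and generate symmetric semigroups that are contractive on every $L^p(dw)$. By \cite{Cow} (see also \cite{CD}), their imaginary powers of order $i\tau$ have $L^p$ norm at most $C_pe^{\pi|\tau|}$ for $1<p<\infty$, where $C_p$ depends only on $p$. On $L^2(dw)$, the family $e^{-\eta P}P^zL^{-z}$ is bounded and strongly continuous for $0\leq\operatorname{Re}z\leq1$, and analytic inside the strip. For $z=b+i\tau$ it equals $P^{i\tau}(e^{-\eta P}P^bL^{-b})L^{-i\tau}$. Stein's interpolation theorem \cite{Stein} gives the result.
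\end{proof}

\begin{theorem}\label{thm:frac}
Let $q>1$, $V\in\RH^q(dw)$ and $0<\theta<1$. Then $V^\theta L^{-\theta}$ is bounded on $L^p(dw)$ for $1<p\leq q/\theta$, and $\nabla_kL^{-1/2}$ is bounded on $L^p(dw)$ for $1<p\leq2q$.
\end{theorem}

\begin{proof}
By Fatou's lemma we may assume $V\geq\varepsilon$. By Lemma~\ref{lem:RH} we may omit the right endpoints. Theorem~\ref{thm:V} and \eqref{eq:Au} show that $\mathcal A(V,L)$ and $\mathcal A(A,L)$ contain $(1,1/s)$ for $1<s\leq q$. By convexity they contain $(\theta,1/p)$ for $1<p<q/\theta$. Let $\eta\to0$, and use $T_jL^{-1/2}=R_jA^{1/2}L^{-1/2}$.
\end{proof}

\section{Estimates on the critical-radius scale}\label{sec:critical}

In this section $2q\notin\Sigma$, and we write
\[
 \kappa=\kappa_-,\qquad\beta=1-\frac\kappa{2q}\in(0,1).
\]
Every flat satisfies either $N+k_X\leq\kappa$ or $\codim X+k_X\geq\kappa_+$. Let $Z$ be the union of the flats of the second kind, which is a null set, and let $\delta=\dist(\cdot,Z)$. If $q>\bN/2$, then $Z$ is empty, and we set $\delta=\infty$ and $\delta^{-2}=0$.

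\subsection{An auxiliary Hardy potential}

\begin{lemma}\label{lem:geom}
For $0<s\leq r\leq\delta(x)$,
\begin{equation}\label{eq:localvol}
 w(B(x,r))\leq C(r/s)^\kappa w(B(x,s)).
\end{equation}
If $Z\neq\emptyset$, then $Z$ satisfies \eqref{eq:codim} with exponent $\kappa_+$.
\end{lemma}

\begin{proof}
Since $R$ is finite, there is $c>0$ such that
\[
 c\,\dist\Bigl(x,\bigcap_{\alpha\in R'}\alpha^\perp\Bigr)\leq\max_{\alpha\in R'}|\langle x,\alpha\rangle|
\]
for all $x$ and all nonempty $R'\subset R$. Take $R'=\{\alpha:|\langle x,\alpha\rangle|<cr\}$ and let $X$ be the corresponding flat. Then $\dist(x,X)<r\leq\delta(x)$, so $X\not\subset Z$ and $N+k_X\leq\kappa$. In \eqref{eq:vol}, the factors with $\alpha\notin R'$ are comparable for the radii $r$ and $s$. The ratio of the remaining factors is at most $(r/s)^{N+k_X}$. This proves \eqref{eq:localvol}.

For any flat $X$, the set $B(x,r)\cap\{\dist(\cdot,X)<s\}$ has Lebesgue measure at most $C(s/r)^{\codim X}r^N$. On it the density of $w$ is at most $C(s/r)^{k_X}\prod_\alpha(|\langle x,\alpha\rangle|+r)^{k(\alpha)}$. Summing over the flats that make up $Z$ proves the second assertion.
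\end{proof}

Since $2q<\kappa_+$, Lemma~\ref{lem:dist} shows that the functions $V+t\delta^{-2}$, $t\geq0$, satisfy \eqref{eq:RH} with a common constant. Let $\Lambda$ be the number that Lemma~\ref{lem:comparison} provides for this constant, and put
\[
 W=V+9\Lambda\delta^{-2},\qquad\wL=A+W,\qquad\wK_t=e^{-t\wL}.
\]

\begin{lemma}\label{lem:hardy}
Let $f\in\D$ and $\widetilde f=f+9\Lambda\delta^{-2}L^{-1}f$. Then $L^{-1}f=\wL^{-1}\widetilde f$, and $\|\widetilde f\|_p\leq C\|f\|_p$ for $1<p<\kappa_+/2$.
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. Choose $2<\gamma<\kappa_+/p$ and apply Lemma~\ref{lem:star} with $\omega=\delta^{-\gamma}$. By \eqref{eq:Hmax} and Lemma~\ref{lem:dist},
\[
 L^{-1}f\leq\int_0^\infty H_tf\,dt\leq Cf^*\int_0^\infty\min\{1,(\delta^2/t)^{\gamma/2}\}\,dt\leq C\delta^2f^*.
\]
This gives the norm bound. If $V$ and $9\Lambda\delta^{-2}$ are replaced by $\min(V,n)+\varepsilon$ and $\min(9\Lambda\delta^{-2},n)$, the asserted identity is the second resolvent identity. Let $n\to\infty$, using the last display for domination. Then let $\varepsilon\downarrow0$ by monotone convergence.
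\end{proof}

\subsection{The critical radius}
Define
\[
 \rho(x)=\sup\bigl\{\dist(x,\R^N\setminus B):\ B=B(z,r),\ r^2W_B<\Lambda\bigr\},\qquad U=W\rho^2.
\]
By H\"older's inequality, \eqref{eq:RH} and \eqref{eq:localvol},
\begin{equation}\label{eq:scale}
 s^2W_{B(x,s)}\leq C(s/r)^{2\beta}\,r^2W_{B(x,r)}\qquad(0<s\leq r\leq\delta(x)).
\end{equation}

\begin{lemma}\label{lem:rho}
The function $\rho$ is finite and $1$-Lipschitz. For $x\notin Z$,
\begin{equation}\label{eq:crit}
 0<\rho(x)\leq\delta(x),\qquad\Lambda\leq\rho(x)^2W_{B(x,\rho(x))}\leq C.
\end{equation}
Moreover, $\wL^{-1}1\leq\rho^2$ almost everywhere, and
\begin{equation}\label{eq:U}
 \bigl((U^q)_{B(x,r)}\bigr)^{1/q}\leq C\Bigl(1+\frac{\rho(x)}r\Bigr)^{\kappa/q},\qquad
 H_tU(x)\leq C\Bigl(1+\frac{\rho(x)^2}t\Bigr)^{\kappa/(2q)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B(z,r)$ satisfy $r^2W_B<\Lambda$. Then $r<\delta(z)/2$, since otherwise $\delta\leq3r$ on $B$. If $B(x,s)\subset B$, it follows that $s\leq r\leq\delta(x)$, and \eqref{eq:scale} and doubling give $s^2W_{B(x,s)}\leq C$. Thus $\rho\leq\delta$, and $s^2W_{B(x,s)}\leq C$ for all $s<\rho(x)$. By definition, $s^2W_{B(x,s)}\geq\Lambda$ for all $s>\rho(x)$.

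By \eqref{eq:scale}, $s^2W_{B(x,s)}$ tends to $0$ as $s\to0$ if $x\notin Z$, and to $\infty$ as $s\to\infty$ if $Z=\emptyset$. Hence $\rho$ is finite, and positive off $Z$. It is a supremum of $1$-Lipschitz functions. Continuity in $s$ gives \eqref{eq:crit}. Lemma~\ref{lem:comparison} gives $\wL^{-1}f\leq\|f\|_\infty\rho^2$ for $f\in\D$, and so $\wL^{-1}1\leq\rho^2$.

Put $B_z=B(z,\rho(z))$ for $z\notin Z$. By \eqref{eq:crit} and \eqref{eq:RH}, $\int_{5B_z}U^q\,dw\leq Cw(B_z)$. For $r\leq\rho(x)$, this and \eqref{eq:localvol} give the first bound in \eqref{eq:U}. For $r>\rho(x)$, the balls $B_z$ with $z\in B(x,r)\setminus Z$ lie in $B(x,3r)$, and we sum over a Vitali subfamily. Finally, \eqref{eq:Hav} gives
\[
 H_tU(x)\leq C\int h_{2t}(x,y)\Bigl(1+\frac{\rho(x)+|x-y|}{\sqrt t}\Bigr)^{\kappa/q}dw(y).
\]
Since $\kappa/q<2$, the second bound follows from \eqref{eq:moment}.
\end{proof}

We write $H_{\tau\rho^2}v$ for the function whose value at $x$ is $H_tv(x)$ with $t=\tau\rho(x)^2$.

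\begin{lemma}\label{lem:scaleLp}
For $f\geq0$ and $0<\tau\leq1$,
\begin{align}
 \|\rho^{-2}H_{2\rho^2}\wL^{-1}f\|_p+\|\rho^{-2}\wL^{-1}f\|_p&\leq C\|f\|_p&&(1<p\leq\infty),\label{eq:top}\\
 \|H_{2\tau\rho^2}(W\wL^{-1}f)\|_p&\leq C\tau^{-\frac\kappa2(\frac1q-\frac1p)}\|f\|_p&&(q\leq p\leq\infty).\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
All three operators are linear and positive, so we may take $f\in\D$. For $p=\infty$ use $\wL^{-1}1\leq\rho^2$, \eqref{eq:moment} and \eqref{eq:U}. Next, each of the three functions is at most $C\M(f+W\wL^{-1}f)$. For the first this is \eqref{eq:growth} with $B=B(x,\rho(x))$, together with \eqref{eq:crit}. For the second it then follows from \eqref{eq:D}, and for the third from \eqref{eq:Hmax}. So Theorem~\ref{thm:V} gives bounds independent of $\tau$ for $1<p\leq q$. Interpolation between $q$ and $\infty$ completes the proof.
\end{proof}

\section{First-order and mixed estimates}

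\subsection{Riesz transforms}

\begin{theorem}\label{thm:Riesz}
Let $q>1$ and $V\in\RH^q(dw)$. Then $\nabla_kL^{-1/2}$ is bounded on $L^p(dw)$ for every $p\in I_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:frac} we may assume $2q\notin\Sigma$ and $p>2q$. As before, we may assume $V\geq\varepsilon$. A small increase of $q$, allowed by Lemma~\ref{lem:RH}, does not change $\kappa_\pm$. Hence we may also assume $1/p>1/q-1/\kappa$. We use the notation of Section~\ref{sec:critical}.

We claim that
\begin{equation}\label{eq:claim}
 (b,1/s)\in\mathcal A(A,\wL)\qquad\text{for $0<b<\beta$ and all sufficiently large $s$}.
\end{equation}
Let $f\in\D$ and write $v=\wL^{-b}f=\rho^{2b}\psi$. Splitting the integral \eqref{eq:neg} at $t=\rho^2$ gives $\psi\leq C(\M f+\rho^{-2}\wL^{-1}f)$. Thus $\|\psi\|_s\leq C\|f\|_s$ by \eqref{eq:top}. The spectral theorem and the identity $\lambda^b=c_b\int_0^\infty(1-e^{-t\lambda})t^{-1-b}dt$ give, in $L^2(dw)$,
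\[
 A^bH_\eta v=H_\eta f-c_b\lim_{T\downarrow0}H_\eta\int_T^\infty(H_t-\wK_t)v\,\frac{dt}{t^{1+b}}.
\]
The kernel of $H_t-\wK_t$ lies between $0$ and $h_t$. It therefore suffices to bound in $L^s(dw)$ the functions
\[
 J_0(x)=\int_0^{\rho(x)^2}(H_t-\wK_t)v(x)\frac{dt}{t^{1+b}},\qquad
 J_\infty(x)=\int_{\rho(x)^2}^\infty H_tv(x)\frac{dt}{t^{1+b}}.
\]

For $z\notin Z$ choose $\varphi\in C_c^\infty(B(z,\rho(z)/2))$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B(z,\rho(z)/4)$, and $|\nabla^2\varphi|\leq C\rho(z)^{-2}$. For almost every $x$ in the smaller ball and $t\leq\rho(x)^2$, \eqref{eq:cutoff} and \eqref{eq:U} give
\[
 1-\wK_t1(x)\leq(\varphi-\wK_t\varphi)(x)\leq\frac C{\rho(x)^2}\int_0^t\bigl(1+H_{t'}U(x)\bigr)dt'\leq C\Bigl(\frac t{\rho(x)^2}\Bigr)^\beta.
\]
Countably many such balls cover $\R^N\setminus Z$. Choose $\nu>1$ with $b\nu<\beta$. Since
\[
 \rho(y)^{2b\nu}\leq C\rho(x)^{2b\nu}\bigl(1+|x-y|^2/\rho(x)^2\bigr),
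\]
the preceding bound and \eqref{eq:moment} yield
\[
 (H_t-\wK_t)(\rho^{2b\nu})(x)\leq C\rho(x)^{2b\nu}\bigl(t/\rho(x)^2\bigr)^\beta.
\]
By H\"older's inequality,
\[
 (H_t-\wK_t)v(x)\leq C\rho(x)^{2b}\bigl(t/\rho(x)^2\bigr)^{\beta/\nu}\M(\psi^{\nu'})(x)^{1/\nu'}.
\]
As $\beta/\nu>b$, we get $J_0\leq C\M(\psi^{\nu'})^{1/\nu'}$. Hence $\|J_0\|_s\leq C\|f\|_s$ for $s>\nu'$.

The function $J_\infty$ is an integral of Marcinkiewicz type, and we treat it by duality. If $\rho(x)^2<t$, then $\rho(y)\leq\sqrt t+|x-y|$. So \eqref{eq:heat} gives, for $\phi\geq0$,
\[
 H_t(\phi\mathbf1_{\{\rho^2<t\}})(y)\leq C\min\{1,t/\rho(y)^2\}\,\M\phi(y).
\]
Since $0<b<1$,
\[
 \int J_\infty\phi\,dw=\int\rho^{2b}\psi\int_0^\infty H_t(\phi\mathbf1_{\{\rho^2<t\}})\frac{dt}{t^{1+b}}\,dw
 \leq C\int\psi\,\M\phi\,dw\leq C\|f\|_s\|\phi\|_{s'}.
\]
This proves \eqref{eq:claim}.

By \eqref{eq:claim}, Lemma~\ref{lem:convex} and Theorem~\ref{thm:V}, the closure of the convex set $\mathcal A(A,\wL)$ contains the points $(0,0)$, $(0,1)$, $(\beta,0)$ and $(1,1/q)$. The line through the last two has height $1/q-1/\kappa$ at $b=1/2$. Thus $(1/2,1/p)$ is interior to their convex hull, and so belongs to $\mathcal A(A,\wL)$.

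By Lemma~\ref{lem:hardy}, $\mathcal A(\wL,L)$ contains $(1,1/s)$ for $1<s<\kappa_+/2$. Hence it contains $(1/2,1/s)$ for $1<s<\kappa_+$. So each factor in
\[
 T_jL^{-1/2}=R_j\,(A^{1/2}\wL^{-1/2})\,(\wL^{1/2}L^{-1/2})
\]
is bounded on both $L^2(dw)$ and $L^p(dw)$, uniformly in $\varepsilon$.
\end{proof}

\subsection{Mixed operators}
Following \cite{HM}, we define $L^{-1/2}\dv$ as $-(\nabla_kL^{-1/2})^*$. We define $\nabla_kL^{-1}\dv$ and $V^{1/2}L^{-1}\dv$ by composing it with $\nabla_kL^{-1/2}$ and $V^{1/2}L^{-1/2}$. Theorems~\ref{thm:frac} and~\ref{thm:Riesz} give the following at once.

\begin{corollary}\label{cor:mixed}
Let $q>1$, $V\in\RH^q(dw)$ and $p'\in I_1$. Then $L^{-1/2}\dv$ is bounded on $L^p(dw)$. So is $\nabla_kL^{-1}\dv$ if $p\in I_1$, and so is $V^{1/2}L^{-1}\dv$ if $p\leq2q$.
\end{corollary}

\subsection{Gradients with a potential factor}

\begin{theorem}\label{thm:grad}
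Let $q>1$ and $V\in\RH^q(dw)$.
\begin{enumerate}[\rm(a)]
\item $V^{1/2}\nabla L^{-1}$ is bounded on $L^p(dw)$ for every $p\in I_2$.
\item If \eqref{eq:S} holds, then $V^{1/2}\nabla_kL^{-1}$ is bounded on $L^p(dw)$ for every $p\in I_2$.
\item If $V^{1/2}\nabla_kL^{-1}$ is bounded on $L^p(dw)$ for some $1\leq p<\infty$, then \eqref{eq:S} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in\D$, $u=L^{-1}f$, $F=Vu$ and $g=\M(f+F)$. Fix a root with $k(\alpha)>0$ and write $\sigma=\sigma_\alpha$, $y=\sigma x$ and $d=|x-y|$. By \eqref{eq:T}, part (b) follows from (a) and an $L^p$ bound for
\[
 D(x)=V(x)^{1/2}|u(x)-u(y)|/d.
\]

\emph{Parts {\rm(a)} and {\rm(b)} for $1<p\leq q$.} Here $\|g\|_p\leq C\|f\|_p$ by Theorem~\ref{thm:V}. Lemma~\ref{lem:grad} gives (a), and also $D\leq Cg$ where $2d^2V(x)\leq1$. Assume $2d^2V(x)>1$, so that $V(x)^{1/2}u(x)/d\leq\sqrt2F(x)$. It remains to estimate $V(x)^{1/2}u(y)/d$.

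Let $r$ be the largest number in $(0,d]$ such that $s^2V_{B(y,s)}\leq1$ for all $s\leq r$. It exists if $y$ is a Lebesgue point of $V$. The function $m(t)=\inf_{B(y,\sqrt t)}g$ is nonincreasing, and it equals $\inf_{B(x,\sqrt t)}g$ because $g$ is $G$-invariant. If $r<d$, then $r^2V_{B(y,r)}=1$, and \eqref{eq:growth} gives $H_{r^2}u(y)\leq Cr^2m(r^2)$. If $r=d$, then Lemma~\ref{lem:harnack}, \eqref{eq:D} and \eqref{eq:Hmax} give
\[
 H_{r^2}u(y)\leq CH_{2r^2}u(x)\leq Cu(x)+C\int_0^{2r^2}m(t)\,dt.
\]
In both cases \eqref{eq:D} at the point $y$ yields
\begin{equation}\label{eq:uy}
 u(y)\leq Cu(x)+C\int_0^{r^2}m(t)\,dt.
\end{equation}
Apply Lemma~\ref{lem:star} with $\omega=V\circ\sigma$ and $v=f+F$. For $t\leq r^2$, condition \eqref{eq:S} gives $\omega_{B(y,\sqrt t)}\leq Cd^2/t^2$. Since $\omega(y)=V(x)$,
\[
 \int_0^{r^2}m(t)\,dt\leq Cv^*(y)\int_0^\infty\min\Bigl\{1,\frac{d^2}{t^2V(x)}\Bigr\}dt\leq\frac{Cd\,v^*(y)}{V(x)^{1/2}}.
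\]
With \eqref{eq:uy} this gives $D\leq C(g+v^*\circ\sigma)$ almost everywhere, which proves (b).

\emph{Parts {\rm(a)} and {\rm(b)} for $p>q$.} Now $2q\notin\Sigma$, and we use the notation of Section~\ref{sec:critical}. After a small increase of $q$ we have $q<p<2q$, $p<\kappa_+/2$ and $1/p>3/(2q)-1/\kappa$. Put
\[
 \Theta(x)=\rho(x)^{-1}\Psi_{\rho(x)^2}(x),\quad\text{that is,}\quad
 \Theta=\rho^{-2}H_{\rho^2}u+\int_0^1\tau^{-1/2}H_{\tau\rho^2}(f+F)\,d\tau,
\]
and
\[
 U_\alpha(z)=\frac{V(\sigma z)\rho(z)^4}{(\rho(z)+|z-\sigma z|)^2}.
\]
By \eqref{eq:G1}, $V^{1/2}|\nabla u|\leq CU^{1/2}\Theta$ and $u\leq C\rho^2\Theta$. We also have
\[
 D(x)\leq C(U^{1/2}\Theta)(x)+C(U_\alpha^{1/2}\Theta)(y).
\]
Indeed, if $d\leq\rho(x)/2$, then $d\leq\rho(y)$, and we use \eqref{eq:G2} with $t=\rho(x)^2$. If $d>\rho(x)/2$, then $\rho(y)\leq3d$, and we use $u\leq C\rho^2\Theta$ at both points. So it suffices to bound $\|\omega^{1/2}\Theta\|_p$ for $\omega=U$ and, under \eqref{eq:S}, for $\omega=U_\alpha$.

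Both weights satisfy
\begin{equation}\label{eq:omega}
 \bigl((\omega^q)_{B(z,r)}\bigr)^{1/q}\leq C(\rho(z)/r)^{\kappa/q}\qquad(0<r\leq\rho(z)/4).
\end{equation}
For $U$ this is \eqref{eq:U}. For $U_\alpha$, \eqref{eq:scale} and \eqref{eq:crit} show that \eqref{eq:S} applies to the ball $B(z,c\rho(z))$ when $c$ is small. On $B=B(z,\rho(z)/4)$, the functions $\rho$ and $\rho+|\cdot-\sigma\,\cdot|$ are comparable to their values at $z$. Hence doubling and \eqref{eq:RH} give $(U_\alpha^q)_B\leq C$, and \eqref{eq:localvol} gives \eqref{eq:omega}.

Let $v\geq0$, $0<\tau\leq1$ and $|x-z|<\sqrt\tau\rho(x)/8$. Then $\frac78\rho(x)\leq\rho(z)\leq\frac98\rho(x)$, so $x\in B(z,\sqrt\tau\rho(z)/4)$. Lemma~\ref{lem:harnack} gives $H_{\tau\rho^2}v(x)\leq CH_{2\tau\rho^2}v(z)$. Raise this to the power $p$, average in $z$, and integrate in $x$. By Fubini's theorem, \eqref{eq:omega} and $p/2\leq q$,
\[
 \|\omega^{1/2}\rho^{-j}H_{\tau\rho^2}v\|_p\leq C\tau^{-\kappa/(4q)}\|\rho^{-j}H_{2\tau\rho^2}v\|_p\qquad(j=0,2).
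\]
By Lemma~\ref{lem:hardy}, $u=\wL^{-1}\widetilde f$ and $F\leq W\wL^{-1}\widetilde f$, with $\|\widetilde f\|_p\leq C\|f\|_p$. Lemma~\ref{lem:scaleLp} and \eqref{eq:Hmax} now give
\[
 \|\omega^{1/2}\Theta\|_p\leq C\|f\|_p\Bigl(1+\int_0^1\tau^{-\frac12-\frac\kappa2(\frac3{2q}-\frac1p)}\,d\tau\Bigr)\leq C\|f\|_p.
\]

\emph{Part {\rm(c)}.} Here constants also depend on the norm of the operator. Let $B=B(z,r)$ satisfy $r^2V_B\leq1$. Choose $f\in C_c^\infty(2B)$ with $0\leq f\leq1$, $f=1$ on $B$, and $|\nabla^2f|\leq Cr^{-2}$. By \eqref{eq:cutoff}, $\|f-K_tf\|_1\leq Ctr^{-2}w(B)$. So for $T=cr^2$ with $c$ small,
\[
 \Bigl\|f-\frac1T\int_0^TK_tf\,dt\Bigr\|_1\leq\frac{w(B)}8.
\]
Hence $u\geq T/2$ on a subset of $B$ of measure at least $\frac34w(B)$. We also have $\|f+F\|_1\leq Cw(B)$ and $\|V^{1/2}\nabla_ku\|_p^p\leq Cw(B)$. By the weak type of $\M$, Chebyshev's inequality and \eqref{eq:Ainf}, there is a set of positive measure of points $x\in\sigma B$ at which
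\[
 u(\sigma x)\geq cr^2,\qquad V(x)\geq cV_{\sigma B},\qquad F(x)+g(x)+V(x)^{1/2}|\nabla_ku(x)|\leq C.
\]

Fix in advance one vector in each open Weyl chamber, and let $\xi$ be the one in the chamber of $x$. For $\gamma\in R$, the numbers
\[
 c_\gamma=\frac{k(\gamma)\langle\gamma,\xi\rangle}{2\langle\gamma,x\rangle}\simeq\frac{k(\gamma)}{|x-\sigma_\gamma x|}
\]
are nonnegative. By \eqref{eq:T} and \eqref{eq:G3}, for almost every such $x$,
\begin{align*}
 \sum_\gamma c_\gamma\bigl(u(\sigma_\gamma x)-u(x)\bigr)_+
 &=\partial_\xi u(x)-T_\xi u(x)+\sum_\gamma c_\gamma\bigl(u(x)-u(\sigma_\gamma x)\bigr)_+\\
 &\leq CV(x)^{-1/2}.
\end{align*}
Keeping only the term $\gamma=\alpha$, we obtain
\[
 cr^2\leq u(\sigma x)\leq CV(x)^{-1}+C(r+|z-\sigma z|)V(x)^{-1/2}.
\]
Thus $r^2V(x)\leq C(1+|z-\sigma z|/r)^2$. Since $V(x)\geq cV_{\sigma B}$, this is \eqref{eq:S}.
\end{proof}

\begin{remark}
A nonzero nonnegative polynomial satisfies $\sup_BV\leq CV_B$, so it belongs to every class $\RH^q(dw)$. If its degree is at most $2$, then $\sup_{tB}V\leq Ct^2\sup_BV$ for $t\geq1$, and \eqref{eq:S} holds. This covers anisotropic and shifted harmonic oscillators.

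Now let $N\geq2$ and $k(\alpha)>0$. Let $V(x)=\langle x,\xi\rangle^4$, where the unit vector $\xi$ is neither parallel nor orthogonal to $\alpha$. Choose $z\perp\xi$ with $\langle z,\alpha\rangle\neq0$. Then $\langle\sigma_\alpha z,\xi\rangle\neq0$. For $B=B(nz,1)$ and large $n$, we have $V_B\leq1$ and $V_{\sigma_\alpha B}\simeq n^4$, whereas \eqref{eq:S} allows only $Cn^2$. Hence $V^{1/2}\nabla_kL^{-1}$ is unbounded on $L^p(dw)$ for every $1\leq p<\infty$.
\end{remark}

\section{Optimality of the ranges}

Our examples develop Shen's use of negative powers of a distance function \cite[Section~7]{Shen}. The logarithmic failure at $p=\kappa_+$ is analogous to the failure at $p$ equal to the dimension for decaying potentials; compare \cite{GH}.

\begin{theorem}\label{thm:sharp}
Fix $R$, $k$ and $p,q\in(1,\infty)$. In each of the following cases there is a $G$-invariant $V\in\RH^q(dw)$ for which the operator is unbounded on $L^p(dw)$:
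\begin{enumerate}[\rm(a)]
\item $V^\theta L^{-\theta}$ with $0<\theta\leq1$ and $p>q/\theta$, and $\nabla_k^2L^{-1}$ with $p>q$;
\item $\nabla_kL^{-1/2}$ with $p\notin I_1$;
\item $V^{1/2}\nabla_kL^{-1}$ and $V^{1/2}\nabla L^{-1}$ with $p\notin I_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
All functions in this proof are $G$-invariant, so their Dunkl gradients and ordinary gradients coincide.

\emph{Part {\rm(a)}, and part {\rm(c)} for $p>2q$.} The unit sphere satisfies \eqref{eq:codim} with exponent $1$, because the density of $w$ on a ball $B$ is at most $Cw(B)/|B|$. Thus
\[
 V(x)=1+\bigl||x|-1\bigr|^{-\gamma}
\]
belongs to $\RH^q(dw)$ for $0<\gamma<1/q$. Since $\gamma<1$, the equation
\[
 v''+\frac{\bN-1}sv'=(1+|s-1|^{-\gamma})v,\qquad v(1)=v'(1)=1,
\]
has a $W^{2,1}$ solution near $s=1$. Let $\varphi(x)=(\chi v)(|x|)$, where $\chi$ is a smooth cutoff equal to $1$ near $s=1$. Then $f=A\varphi+V\varphi$ is bounded and compactly supported. Approximating $\chi v$ in $W^{2,1}$ shows that \eqref{eq:cutoff} holds for $\varphi$. Letting $t\to\infty$ there gives
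\[
 \varphi=L^{-1}f=L^{-\theta}(L^{\theta-1}f),
\]
and $L^{\theta-1}f\in L^1\cap L^\infty$ because $V\geq1$. For $\gamma$ close to $1/q$, we have $V^\theta\varphi\notin L^p$ if $p>q/\theta$, $A\varphi\notin L^p$ if $p>q$, and $V^{1/2}\nabla\varphi\notin L^p$ if $p>2q$.

\emph{The remaining cases.} Let $\ell=1$ in (b) and $\ell=2$ in (c), so that the operator is $V^{(\ell-1)/2}\nabla_kL^{-\ell/2}$. There is $\kappa\in\Sigma$ such that
\begin{equation}\label{eq:bad}
 0<\kappa\leq\ell p,\qquad\frac1p+\frac1\kappa<\frac{\ell+1}{2q}.
\end{equation}
Indeed, take $\kappa=2q$ if $2q\in\Sigma$. Otherwise take $\kappa=\kappa_+$ if $\ell p\geq\kappa_+$, and $\kappa=\kappa_-$ if not.

Choose a flat $X$ whose interval in \eqref{eq:Sigma} contains $\kappa$, and put $a=N+k_X-\kappa\in[0,\dim X]$. Take a compact Ahlfors $a$-regular subset of $X$ (a point, a self-similar Cantor set or a cube) that avoids all reflecting hyperplanes not containing $X$. Let $E$ be its $G$-orbit, $e=\dist(\cdot,E)$ and $E_s=\{e<s\}$. From now on constants may depend on $E$.

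For $z\in E$ and $s\leq r\leq1$, we have $w(B(z,s))\simeq s^{N+k_X}$, and a maximal $s$-separated subset of $E\cap B(z,r)$ has $\simeq(r/s)^a$ points. Hence $w(E_s)\simeq s^\kappa$ for $s\leq1$, and \eqref{eq:codim} holds for $r\leq1$. It also holds for $r\geq1$, since a ball of radius $r\geq s$ that meets $E_s$ then has measure $\simeq r^{\bN}$, and $\kappa\leq\bN$.

By \eqref{eq:bad} we can fix $\gamma\neq2$ with
\begin{equation}\label{eq:gamma}
 \frac2{\ell+1}\Bigl(1+\frac\kappa p\Bigr)<\gamma<\frac\kappa q.
\end{equation}
Choose integers $n_j$ with $n_j^{1-1/p}\geq4^j$, put $r_j=2^{-n_j}$, and define
\[
 V=c_0\Bigl(1+\sum_{j\geq1}2^{-j}\min\{1,r_j^{\gamma-2}\}\,(r_j+e)^{-\gamma}\Bigr).
\]
By Lemma~\ref{lem:dist}, $V\in\RH^q(dw)$. The same lemma and \eqref{eq:Hav} give $H_t((r_j+e)^{-\gamma})\leq C(r_j+\sqrt t)^{-\gamma}$. So for small $c_0$,
\begin{equation}\label{eq:Kato}
 \sup_x\int_0^1H_tV(x)\,dt\leq\frac14.
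\end{equation}
In particular, $s^2V_{B(x,s)}\leq C$ for $s\leq1$, by \eqref{eq:Hlow}.

For $s\leq1/2$ choose $G$-invariant $\varphi_s\in C_c^\infty(E_{2s})$ with $0\leq\varphi_s\leq1$, $\varphi_s=1$ on $E_s$, and $s|\nabla\varphi_s|+s^2|\nabla^2\varphi_s|\leq C$. By \eqref{eq:cutoff} and \eqref{eq:Kato}, $K_t\varphi_s\geq1/2$ on $E_s$ for $t\leq cs^2$. Therefore
\begin{equation}\label{eq:lowphi}
 L^{-\ell/2}\varphi_s\geq cs^\ell\qquad\text{on }E_s.
\end{equation}
Also $\|A\varphi_s+V\varphi_s\|_1\leq Cs^{\kappa-2}$, so $\|\varphi_s-K_t\varphi_s\|_1\leq Cs^\kappa\min\{1,t/s^2\}$. Integrating against $t^{-3/2}dt$ when $\ell=1$, we find in both cases
\begin{equation}\label{eq:L1phi}
 \|L^{1-\ell/2}\varphi_s\|_1\leq Cs^{\kappa+\ell-2}.
\end{equation}

Fix $j$ and write $n=n_j$, $r=r_j$ and $\eta=2^{-j}\min\{1,r^{2-\gamma}\}$. Then $V\geq c\eta r^{-2}$ on $E_{2r}$. Put
\[
 f=r^{-\ell}\sum_{i=1}^n(2^ir)^{\kappa/p}\varphi_{2^{-i}},\qquad u=L^{-\ell/2}f,\qquad
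 S=\sum_{i=1}^n(2^ir)^{\kappa/p-\ell}.
\]
We have $\|f\|_\infty\leq Cr^{-\ell}$ and $\|f\|_p\leq Cn^{1/p}r^{\kappa/p-\ell}$. By \eqref{eq:lowphi}, $u\geq cS$ on $E_r$. Since $V\geq c_0$, the function $u$ lies in the form domain, and $\mathbf Q(u,\varphi_r)=\langle f,L^{1-\ell/2}\varphi_r\rangle$. By \eqref{eq:L1phi} and H\"older's inequality,
\[
 c\,\eta Sr^{\kappa-2}\leq\int Vu\varphi_r\,dw\leq Cr^{\kappa-2}+Cr^{\kappa/p'-1}\|\nabla u\|_{L^p(E_{2r},dw)}.
\]
Suppose that the operator is bounded. Then the last norm is at most $C(r^2/\eta)^{(\ell-1)/2}\|f\|_p$. Since $\eta\leq1$, we conclude that
\[
 \eta^{(\ell+1)/2}S\leq Cn^{1/p}.
\]

If $\gamma>2$, then $\eta=2^{-j}$, and $S\geq n$ because $\kappa\leq\ell p$. If $\gamma<2$, the term $i=1$ of $S$ gives
\[
 \eta^{(\ell+1)/2}S\geq c\,2^{-3j/2}\,r^{1+\kappa/p-\gamma(\ell+1)/2},
\]
and the exponent of $r=2^{-n}$ is negative by \eqref{eq:gamma}. In both cases $2^{-3j/2}n_j\leq Cn_j^{1/p}$ for all $j$. This contradicts the choice of $n_j$.
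\end{proof}

\end{document}
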